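# Exactness of the anomaly polynomial: five-dimensional black saddles to all orders in derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the background-subtracted action of a smooth supersymmetric saddle of five-dimensional supergravity, asymptotically AdS$_5$ or flat, is fixed by the Chern-Simons couplings to all orders in the derivative expansion. The topology is arbitrary, provided the supersymmetric Killing vector has no zeros. The proof uses only the algebra of local supersymmetry and includes the cancellation of all boundary terms. It establishes the higher-derivative formula conjectured by Cassani and Turetta, and the five-dimensional case of a conjecture of Benetti Genolini, Gaar, Gauntlett, Park and Sparks. For toric saddles we evaluate the action for every fan, convex or not, including a constant phase that must be added to the cone formula when the cones have orbifold tips. The result extends to multi-centre saddles with only ${\rm U}(1)^2$ symmetry.

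## 1 Introduction

Comparing a supersymmetric index with the gravitational path integral requires the action of each saddle. In five dimensions the candidates include complex non-extremal black holes [1], as well as rings, lenses and multi-centre geometries [2, 3]. Beyond leading order, their actions could receive contributions from infinitely many higher-derivative couplings, almost none of which are known.

The Euclidean action of such a theory has the form

$$
I=2\pi{\rm i}\Big({\rm CS}+\int L\Big),\qquad P=\frac16k_{IJK}\,c^Ic^Jc^K-\frac1{24}k_I\,c^Ip_1 . \tag{1.1}
$$

Here $L$ is a gauge-invariant five-form, ${\rm CS}$ is the Chern-Simons functional of the anomaly polynomial $P$, and $c^I=F^I/2\pi$.

At two derivatives, equivariant localization [4] gives the supersymmetric on-shell action in terms of topological data [5, 6]. At four derivatives, the action of the spherical black hole was computed directly in [7] and by localization in [8]. Cassani and Turetta [9] proposed that for any toric saddle the corrected action is the equivariant integral of $P$ over a six-dimensional space made of simplicial cones. They left the higher-derivative part as a conjecture and asked whether it holds to all orders.

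Benetti Genolini, Gaar, Gauntlett, Park and Sparks [10] then showed that on a closed manifold such a formula follows from an identity ${\rm d}_\xi\Phi=-\hat P$. In it, $\Phi$ is a polyform with top component $L$, and $\hat P$ is the equivariant extension of $P$. They verified the identity at two derivatives and conjectured it in general. In both papers the boundary of the higher-derivative theory is treated by a gluing prescription.

In this paper we prove these statements at every order, for arbitrary topology. Our main result is

$$
I=2\pi{\rm i}\;{\rm CS}_N[\mathcal A-\Lambda\theta]\qquad({\rm mod}\ 2\pi{\rm i}). \tag{1.2}
$$

The closed manifold $N$ is the saddle glued to the reference background, and $\mathcal A$ collects the gauge and spin connections. The square of the supercharge defines the vector $\xi$ and the gauge and Lorentz parameters $\Lambda$, while $\theta$ is any invariant one-form with $\iota_\xi\theta=1$. The right-hand side depends only on topological data and chemical potentials. The argument has three steps.

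**Descent.** We derive the identity of [10] from local supersymmetry, without knowing $L$. We use the equivariant form of the BRST algebra [11], descent equations as in [12], and a lemma of Wald [13]. The mechanism is the counterpart of Weil triviality in superspace [14]. In four dimensions, equivariant forms have been obtained from superforms in [15], and higher-derivative actions have been localized in [16].

**Gluing.** We show that the symplectic potential also has an equivariant completion. This turns the boundary terms into an integral over a collar joining the two spacetimes. The collar fails to localize only at third order in the difference of the two solutions, which is too small to survive the removal of the cutoff.

**Localization.** We construct a smooth six-dimensional extension for every fan, including the degenerate and non-convex ones treated by extrapolation in [9]. We then find the correction needed for orbifold cones, a case left open in [10].

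**Plan of the paper.** Section 2 constructs the equivariant forms. Section 3 states the boundary conditions and proves (1.2). Section 4 evaluates the result, and section 5 discusses its scope.

## 2 Equivariant forms from local supersymmetry

### 2.1 The class of theories

We consider supergravity coupled to $n_{\rm v}$ vector multiplets, with Fayet-Iliopoulos parameters $g_I$ that may vanish. We denote all fields by $\phi$, and the fermions, including the gravitino, by $\psi$. The gauge symmetries are diffeomorphisms, Lorentz transformations, ${\rm U}(1)^{n_{\rm v}+1}$ and supersymmetry.

The Lagrangian and the supersymmetry variations are power series in a small parameter, with finitely many derivatives at each order. We work at a fixed but arbitrary order. The algebra need only close on shell. Superconformal constructions take this form after gauge fixing and elimination of auxiliary fields.

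The gauge fields $A^I$ and the Levi-Civita spin connection form a connection $\mathcal A$ on a principal bundle, with curvature $\mathcal F$. We view $P$ as a symmetric trilinear form, $P(\mathcal F)=P(\mathcal F,\mathcal F,\mathcal F)$. A *local form* will mean a gauge- and Lorentz-invariant form built from the fields, the curvatures and finitely many covariant derivatives.

Let a dot denote a variation. Covariant integration by parts gives

$$
\dot L+3P(\dot{\mathcal A},\mathcal F,\mathcal F)=E\cdot\dot\phi+{\rm d}\Theta(\dot\phi), \tag{2.1}
$$

where $E=0$ are the field equations and the local four-form $\Theta$ is the symplectic potential. We write $X\approx0$ if $X$ is a linear combination of $E$ and its covariant derivatives, with covariant coefficients.

Let $\varepsilon$ be an arbitrary commuting spinor field, the supersymmetry ghost. Two supersymmetry variations close on a bosonic gauge transformation and a field-dependent supersymmetry. Define an odd derivation $Q$ by $Q\phi=\delta_\varepsilon\phi$, choosing $Q\varepsilon$ to cancel the field-dependent supersymmetry. Then

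$$
Q^2\approx-\mathcal L_K,\qquad QK\approx0,\qquad QE\approx0 . \tag{2.2}
$$

Here $K$ is the bosonic gauge transformation, regarded as an invariant vector field on the principal bundle. It is specified by its projection $\xi$ to spacetime and by $\Lambda=\iota_K\mathcal A$. Both are covariant and quadratic in $\varepsilon$, and both may receive higher-derivative corrections.

The first two relations in (2.2) are the on-shell nilpotency of the BRST operator [17], evaluated at vanishing diffeomorphism, Lorentz and gauge ghosts. The third states that supersymmetry preserves the field equations. We shall use nothing else about supersymmetry.

We give $\varepsilon$ ghost number one, and define the total degree as form degree plus ghost number. With $Q$ anticommuting with ${\rm d}$, the operator

$$
\mathcal Q={\rm d}+Q+\iota_K \tag{2.3}
$$

has total degree one. By (2.2) it satisfies $\mathcal Q^2\approx0$.

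### 2.2 Two lemmas

The first lemma is a version of Wald's [13]. We include the proof because we need it modulo the field equations.

**Lemma 1.** *Let $X$ be a local $p$-form with $p<5$ and ghost number $m\geq1$. If ${\rm d}X\approx0$, then $X\approx{\rm d}Y$ for a local form $Y$. For $p=0$ this means $X\approx0$.*

*Proof.* Linearize $X$ in the ghosts along a new arbitrary field $v$. The result $X'$ is weakly closed, and equals $mX$ when $v$ is set equal to the ghosts. It is therefore enough to treat $X'$.

Expand $X'$ in symmetrized covariant derivatives of $v$, and let $k$ be the highest order. Replace $D_\mu$ by a commuting variable $\pi_\mu$ in the terms of order $k$, and call the result $\sigma$. The field equations do not involve $v$, so the terms of order $k+1$ in ${\rm d}X'\approx0$ give $a\sigma\approx0$, where $a=\pi_\mu{\rm d}x^\mu\wedge$.

Set $a^*=\iota_{\partial_\mu}\,\partial/\partial\pi_\mu$. On $p$-forms of degree $k$ in $\pi$ one has

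$$
aa^*+a^*a=k+5-p>0 .
$$

Hence $\sigma\approx a\,a^*\sigma/(k+5-p)$. Subtracting from $X'$ the exterior derivative of the local form with symbol $a^*\sigma/(k+5-p)$ lowers $k$. When $k=0$ or $p=0$ we have $a^*\sigma=0$, so $\sigma\approx0$. Induction on $k$ completes the proof. ∎

**Lemma 2.** *Let $\mathbf X$ be a sum of local forms of total degree $j\geq5$, with $\mathcal Q\mathbf X\approx0$. If its five-form part is $\approx{\rm d}Y$ with $Y$ local, then $\mathbf X\approx\mathcal Q\mathbf Y$, where $\mathbf Y$ is $Y$ plus local forms of lower form degree.*

*Proof.* The difference $\mathbf X-\mathcal QY$ is weakly $\mathcal Q$-closed. Its highest component is thus a weakly closed $p$-form, with $p\leq4$ and ghost number $j-p\geq1$. By Lemma 1 we can remove it by subtracting a further $\mathcal Q$-exact term. Repeat down to $p=0$. ∎

### 2.3 Completion of the Lagrangian

The curvature of $\mathcal A$ with respect to $\mathcal Q$ is

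$$
\mathbf F=\mathcal Q\mathcal A+\mathcal A\wedge\mathcal A=\mathcal F+Q\mathcal A+\Lambda . \tag{2.4}
$$

Since $\mathcal Q^2\approx0$, it obeys the Bianchi identity, and so $\mathcal QP(\mathbf F)\approx0$.

Consider $P(\mathbf F)+\mathcal QL$, which is weakly $\mathcal Q$-closed and has total degree six. Its five-form part is $QL+3P(Q\mathcal A,\mathcal F,\mathcal F)$. This is weakly exact, by (2.1) applied to a supersymmetry variation. Lemma 2 therefore provides $\mathbf L=L+\ldots$ such that

$$
\mathcal Q\mathbf L\approx-P(\mathbf F). \tag{2.5}
$$

A supersymmetric solution has $E=0$, $\psi=0$ and $Q\psi=0$. On such a solution $QX=0$ for every local $X$, because each term contains a fermion or the variation of one. In particular $K$ preserves all the fields. Writing $\Phi=L+\Phi_3+\Phi_1$ for the bosonic part of $\mathbf L$, we obtain

$$
{\rm d}_\xi\Phi=-P(\hat{\mathcal F}),\qquad {\rm d}_\xi={\rm d}+\iota_\xi,\qquad \hat{\mathcal F}=\mathcal F+\Lambda . \tag{2.6}
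$$

This is the identity conjectured in [10].

### 2.4 Completion of the symplectic potential

To control the boundary we need the variation of (2.5). Let $\phi$ and $\varepsilon$ depend on a parameter $t$, with a dot denoting $\partial_t$. From now on $\approx$ also allows terms proportional to $\dot E$ and its derivatives.

We cannot impose $\dot K=0$ yet, since Lemma 1 requires unconstrained ghosts. We therefore introduce a further ghost $Z$, an anticommuting invariant vector field on the principal bundle. We give $Z$ and $\dot\varepsilon$ ghost number one, and set

$$
Q\dot\phi=\partial_t(Q\phi)+\mathcal L_Z\phi,\qquad Q\dot\varepsilon=\partial_t(Q\varepsilon)+\mathcal L_Z\varepsilon,\qquad QZ=\dot K . \tag{2.7}
$$

Here $\iota_Z$ is an even derivation and $\mathcal L_Z=\iota_Z{\rm d}-{\rm d}\iota_Z$. The algebra (2.2) is preserved:

$$
Q^2\dot\phi=\partial_t(Q^2\phi)+\mathcal L_{\dot K}\phi\approx-\mathcal L_K\dot\phi,\qquad Q^2Z=\partial_t(QK)+[Z,K]\approx-\mathcal L_KZ .
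$$

The computation for $\dot\varepsilon$ is the same, and $Q\dot E\approx0$. Both lemmas thus apply to the enlarged set of fields and ghosts.

The derivation $\nabla=\partial_t+\iota_Z$ commutes with $\mathcal Q$, since

$$
[Q,\partial_t]+[\iota_K,\partial_t]+[{\rm d},\iota_Z]+[Q,\iota_Z]=\mathcal L_Z-\iota_{\dot K}-\mathcal L_Z+\iota_{\dot K}=0 .
$$

It follows that $\nabla\mathbf F=\mathcal Q\nabla\mathcal A+[\mathcal A,\nabla\mathcal A]$, and hence $\nabla P(\mathbf F)\approx3\mathcal QP(\nabla\mathcal A,\mathbf F,\mathbf F)$.

Applying $\nabla$ to (2.5), we see that $\nabla\mathbf L+3P(\nabla\mathcal A,\mathbf F,\mathbf F)$ is weakly $\mathcal Q$-closed. It has total degree five, and its five-form part is the left-hand side of (2.1). Lemma 2 gives

$$
\nabla\mathbf L+3P(\nabla\mathcal A,\mathbf F,\mathbf F)\approx\mathcal Q\mathbf\Theta,\qquad \mathbf\Theta=\Theta+\ldots \tag{2.8}
$$

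We denote by $\hat\Theta=\Theta+\Theta_2+\Theta_0$ the bosonic part of $\mathbf\Theta$ at $Z=0$.

## 3 Background subtraction as gluing

### 3.1 Asymptotic boundary conditions

Let $(M_1,\phi_1,\varepsilon_1)$ and $(M_0,\phi_0,\varepsilon_0)$ be smooth supersymmetric solutions, possibly complex. They are the saddle and the reference background. Outside compact sets we identify them, together with their bundles, and foliate the common end by compact cutoff surfaces $\Sigma_r$. We make two assumptions.

**(A) Equal chemical potentials.** A torus $T$ acts on both bundles, compatibly with the identification and preserving each $\Sigma_r$. In both solutions $K$ is the same element $K_*$ of the complexified Lie algebra of $T\times{\rm U}(1)^{n_{\rm v}+1}$. Its projection $\xi$ has no zeros.

There is then an invariant one-form $\theta$ with $\iota_\xi\theta=1$. For example, take $\theta=g'(\bar\xi,\cdot)/g'(\bar\xi,\xi)$, with $g'$ any $T$-invariant Riemannian metric. Using an invariant partition of unity, we choose the same $\theta$ on the two ends. We do not require $\xi$ to be of timelike type.

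**(B) Fall-off.** We measure tensors by their components in an orthonormal frame of $M_0$. The curvatures and scalars of $M_0$ are bounded, and the scalars stay in a compact region where the Lagrangian is smooth. For some functions $u(r)\to0$ and $w(r)$,

$$
\begin{gathered}
\phi_1-\phi_0=O(u),\qquad \varepsilon_0=O(w),\qquad \varepsilon_1-\varepsilon_0=O(uw),\\
\theta,\ {\rm d}\theta=O(w^{-2}),\qquad u^3\,{\rm Vol}(\Sigma_r)\to0 .
\end{gathered} \tag{3.1}
$$

The bounds on fields and spinors also hold for their covariant derivatives.

The standard boundary conditions satisfy (B) with room to spare. With $z$ the Fefferman-Graham coordinate and $\phi_0$ the thermal angle, they give:

| Asymptotics | $u$ | $w$ | $\theta$ | ${\rm Vol}(\Sigma_r)$ | $u^3\,{\rm Vol}(\Sigma_r)$ |
|---|---|---|---|---|---|
| AdS$_5$ | $z^2$ | $z^{-1/2}$ | $O(z)$ | $z^{-4}$ | $z^2$ |
| $S^1\times\mathbb R^4$ | $r^{-2}$ | $1$ | $\propto{\rm d}\phi_0$ | $r^3$ | $r^{-3}$ |

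In the AdS case the conformal boundary need not be a round $S^1\times S^3$.

### 3.2 The subtracted action

On the common end we interpolate linearly,

$$
\phi_t=(1-t)\phi_0+t\phi_1,\qquad \varepsilon_t=(1-t)\varepsilon_0+t\varepsilon_1 . \tag{3.2}
$$

These configurations are invariant under $K_*$. For $0<t<1$ they are in general neither supersymmetric nor on shell.

Cut both spacetimes at $\Sigma_r$ and form the closed manifold

$$
N=M_1\cup C\cup(-M_0),\qquad C=\Sigma_r\times[0,1]. \tag{3.3}
$$

The collar $C$ has orientation $-{\rm d}t\wedge{\rm vol}_\Sigma$ and carries the connection $\mathcal A_t$. All forms on $N$ will be piecewise smooth, with matching pullbacks at the seams, so Stokes' theorem applies.

The Lorentz bundle on $N$ differs from $TN$ by a reflection of the normal direction at one seam. After adding a trivial line, this reflection can be replaced by a rotation. The two bundles are therefore stably isomorphic.

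We define the subtracted action by

$$
\frac I{2\pi{\rm i}}=\lim_{r\to\infty}\Big[{\rm CS}_N[\mathcal A]+\int_{M_1}L-\int_{M_0}L-\int_0^1{\rm d}t\int_{\Sigma_r}\Theta(\dot\phi_t)\Big]. \tag{3.4}
$$

This equals the difference of renormalized actions in any scheme with a well-posed variational problem, by the argument of [18]. Indeed, let $B$ be the sum of all Gibbons-Hawking terms and counterterms. The path (3.2) keeps the sources fixed, so well-posedness means that

$$
\int_{\Sigma_r}\big(\dot B+\Theta+\Theta_{\rm CS}\big)\to0
$$

along it, where $\Theta_{\rm CS}$ is the boundary term in the variation of the Chern-Simons form. Integrating over $t$ eliminates $B(\phi_1)-B(\phi_0)$. Since ${\rm d}t\wedge\Theta_{\rm CS}$ is the Chern-Simons form on $C$, the result is (3.4).

### 3.3 General formula for the on-shell action

**Theorem 1.** *Under assumptions (A) and (B), the limit (3.4) exists and is given by (1.2) at every order in the derivative expansion. It depends only on $k_{IJK}$, $k_I$, the equivariant bundle over $N$, and $K_*$.*

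*Proof.* We proceed in four steps.

**Integration identity.** Set $\nu=\theta\wedge(1-{\rm d}\theta+{\rm d}\theta\wedge{\rm d}\theta)$. Then ${\rm d}_\xi\nu=1$, so every polyform $X$ on $N$ satisfies

$$
\int_NX=\int_N\nu\wedge{\rm d}_\xi X . \tag{3.5}
$$

**Extension across the collar.** Define $\tilde\Phi=\Phi$ on $M_1$ and $M_0$, and $\tilde\Phi=\Phi_t+{\rm d}t\wedge\hat\Theta_t$ on $C$. The bracket in (3.4) is exactly ${\rm CS}_N[\mathcal A]+\int_N\tilde\Phi$.

Let $\hat P$ be the equivariant characteristic form of $\mathcal A$ on $N$, taken with respect to the fixed generator $K_*$. On $M_1$ and $M_0$, eq. (2.6) gives ${\rm d}_\xi\tilde\Phi+\hat P=0$. On $C$ the equivariant curvature is $\hat{\mathcal F}_t+{\rm d}t\wedge\dot{\mathcal A}_t$, where $\hat{\mathcal F}_t=\mathcal F_t+\iota_{K_*}\mathcal A_t$. The part of ${\rm d}_\xi\tilde\Phi+\hat P$ containing ${\rm d}t$ is therefore ${\rm d}t\wedge\mathcal R_t$, with

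$$
\mathcal R_t=\dot\Phi_t+3P(\dot{\mathcal A}_t,\hat{\mathcal F}_t,\hat{\mathcal F}_t)-{\rm d}_\xi\hat\Theta_t . \tag{3.6}
$$

We take $\theta$ on $C$ to be pulled back from $\Sigma_r$. Then $\nu$ contains no ${\rm d}t$, and only this part contributes to (3.5):

$$
\int_N\tilde\Phi=-\int_N\nu\wedge\hat P+\int_{\Sigma_r}\nu\wedge\int_0^1\mathcal R_t\,{\rm d}t . \tag{3.7}
$$

**The remainder is cubic.** Let $K_t=K(\phi_t,\varepsilon_t)$. Collect into a list $\mathcal N_t$ the tensors $E$, $Q\psi$ and $K_t-K_*$, evaluated on (3.2), together with their covariant derivatives. By the field equations, supersymmetry and (A),

$$
\mathcal N_0=\mathcal N_1=0 . \tag{3.8}
$$

Evaluate (2.8) on the path, with $\psi=Z=0$. It expresses $\mathcal R_t$ as a sum of three kinds of terms:

- those hidden in $\approx$, which are proportional to $E$ or $\dot E$;
- those in $Q\mathbf\Theta$, which by (2.7) are proportional to $Q\psi$, $\partial_t(Q\psi)$ or $\dot K_t$;
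- those produced by replacing $K_t$ with $K_*$, which are proportional to $K_t-K_*$.

Each term contains exactly one $t$-derivative. Hence

$$
\mathcal R_t=\alpha_t\cdot\dot{\mathcal N}_t+\beta_t\cdot\mathcal N_t ,
$$

where $\alpha_t$ contains no $t$-derivative and $\beta_t$ contains one. Integrating by parts and using (3.8),

$$
\int_0^1\mathcal R_t\,{\rm d}t=\int_0^1(\beta_t-\dot\alpha_t)\cdot\mathcal N_t\,{\rm d}t . \tag{3.9}
$$

By (B), each $t$-derivative costs a factor $u$, and each unit of ghost number a factor $w$. Suppressing powers of $w$, we have $\beta_t-\dot\alpha_t=O(u)$ and $\ddot{\mathcal N}_t=O(u^2)$. Since $\mathcal N_t$ vanishes at both endpoints, it is itself $O(u^2)$.

The three-form and one-form parts of (3.9) have ghost numbers two and four. They are thus $O(u^3w^2)$ and $O(u^3w^4)$. In (3.7) they multiply $\theta=O(w^{-2})$ and $\theta\wedge{\rm d}\theta=O(w^{-4})$, respectively. The last term of (3.7) is therefore $O(u^3\,{\rm Vol}(\Sigma_r))$ and tends to zero. Up to this term, the bracket in (3.4) equals

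$$
\mathcal J={\rm CS}_N[\mathcal A]-\int_N\nu\wedge\hat P . \tag{3.10}
$$

**Topological invariance.** Under any $K_*$-invariant change of connection,

$$
\delta{\rm CS}_N=3\int_NP(\delta\mathcal A,\mathcal F,\mathcal F),\qquad \delta\hat P=3\,{\rm d}_\xi P(\delta\mathcal A,\hat{\mathcal F},\hat{\mathcal F}),
$$

so $\delta\mathcal J=0$ by (3.5). A second choice $\theta'$ gives $\nu-\nu'={\rm d}_\xi(\nu'\wedge\nu)$, which does not contribute because ${\rm d}_\xi\hat P=0$. Thus $\mathcal J$ is independent of the connection, of $\theta$ and of the cutoff.

Finally, evaluate $\mathcal J$ on $\mathcal A'=\mathcal A-\Lambda\theta$, with $\Lambda=\iota_{K_*}\mathcal A$. Since $\iota_{K_*}\mathcal A'=0$, its $\hat P$ is a pure six-form and vanishes on $N$. This gives (1.2). ∎

At two derivatives, and with $\theta=\xi^\flat/\|\xi\|^2$, the gauge components of $\mathcal A'$ are the one-forms $-\eta^I$ of [5, 9]. In the gravitational Chern-Simons term, the same shift is applied to the spin connection.

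**Six-dimensional form.** Suppose $N=\partial W$, with the torus action and the bundles extended to $W$. Then ${\rm CS}_N=\int_WP$. Away from the zeros of $\xi$ we have $\hat P={\rm d}_\xi(\nu\wedge\hat P)$, with $\nu=\theta/{\rm d}_\xi\theta$ extended to that region. As in [10], the second term of (3.10) cancels the boundary term of the localization theorem [19]. This leaves

$$
I=2\pi{\rm i}\int_{\{\xi=0\}\subset W}\frac{\hat P}{\hat e}\,, \tag{3.11}
$$

where $\hat e$ is the equivariant Euler class of the normal bundle.

## 4 Black holes, rings, lenses and multi-centre saddles

### 4.1 Toric data and quantization of the levels

We now take $T={\rm U}(1)^3$ and follow the conventions of [9]. The orbit space of $N$ is a polygon. Over its sides the circles $V^a=(n_a,r_a,p_a)$ collapse, for $a=0,\ldots,s$, with $V^0=(0,1,0)$ and $V^s=(0,0,1)$. Smoothness means that each cyclically adjacent pair extends to a basis of $\mathbb Z^3$. The pair $(V^s,V^0)$ comes from the reference background.

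In the invariant gauge that is regular at infinity, the gauge bundle is specified by the integers $q_a^I=-\iota_{V^a}A^I$, evaluated where $V^a$ vanishes. We normalize

$$
\xi=(-2\pi{\rm i},\omega_1,\omega_2),\qquad \Lambda^I=\iota_\xi A^I-\varphi^I . \tag{4.1}
$$

This defines the chemical potentials at every order. Regularity of the Killing spinor imposes [5, 9]

$$
\omega_1+\omega_2-2g_I\varphi^I=2\pi{\rm i},\qquad n_a+r_a+p_a+2g_Iq_a^I=1 . \tag{4.2}
$$

The constant term in ${\rm CS}_N$ is meaningful only for quantized levels. We take $2g_I\in\mathbb Z$ and assume that $P$ is the anomaly of a finite set of chiral fermions:

$$
k_{IJK}=\sum_\rho m_\rho\,(\rho+g)_I(\rho+g)_J(\rho+g)_K,\qquad k_I=\sum_\rho m_\rho\,(\rho+g)_I , \tag{4.3}
$$

with $\rho\in\mathbb Z^{n_{\rm v}+1}$ and $m_\rho\in\mathbb Z$. The Chern-Simons functional is then

$$
{\rm CS}_N=\sum_\rho m_\rho\int_W\hat A(W)\,e^{c_1/2+\rho\cdot c}, \tag{4.4}
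$$

where $W$ is any smooth spin$^c$ extension whose determinant class $c_1$ restricts to $2g_Ic^I$ on $N$. By the index theorem, this is independent of $W$ modulo integers. It equals $\int_WP$ when $c_1=2g_Ic^I$ throughout $W$.

### 4.2 Six-dimensional extension of an arbitrary fan

Take a polygon with vertices $0,\ldots,s$ and triangulate it, allowing interior vertices. Label each interior vertex $v$ by a primitive vector $V^v$ and integers $q_v^I$. For a triangle $\mathcal C$, with vertices $i=1,2,3$ ordered according to the orientation of the polygon, we require only that

$$
d_{\mathcal C}=\det(V^1,V^2,V^3)\neq0 .
$$

Such a triangulation always exists: join every vertex to one interior vertex with a generic label.

Draw the dual cell decomposition on the upper hemisphere of the boundary of a ball $B^3$. In $B^3\times T$, collapse the circle $V^v$ over the cell dual to $v$. This is the construction of [20], and it needs no convexity. It yields a stably complex orbifold $W$ whose boundary, lying over the lower hemisphere, is $N$. The same construction with the vectors $(V^v,q_v)$ extends the gauge bundle.

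Each triangle gives a fixed point with local group

$$
G_{\mathcal C}=\mathbb Z^3/\langle V^1,V^2,V^3\rangle ,
$$

of order $|d_{\mathcal C}|$. We write its elements as $\sum_i\gamma_iV^i$ with $0\leq\gamma_i<1$. In the orientation convention of [9], the fixed point is counted with the sign of $d_{\mathcal C}$. The weights $b_i$ and the moment maps at this point are given by

$$
\xi=\sum_ib_iV^i,\qquad x^I\equiv-\Lambda^I=\varphi^I+\sum_ib_i\,q_i^I . \tag{4.5}
$$

The extension can always be made smooth by the usual subdivision [21]. If $G_{\mathcal C}$ is non-trivial, add a vertex labelled by the primitive vector along a non-zero element $\sum_i\gamma_iV^i$. This vertex does not lie on a boundary edge, because $N$ is smooth. Every affected triangle is replaced by triangles with smaller $|d|$, so the process terminates.

### 4.3 The action and its phase

For each triangle define

$$
\chi_{\mathcal C}(\tau)=\frac1{d_{\mathcal C}}\sum_\rho m_\rho\sum_{\gamma\in G_{\mathcal C}}\frac{\exp\big(\tau\,\rho\cdot x+2\pi{\rm i}\sum_i\gamma_i\,\rho\cdot q_i\big)}{\prod_{i=1}^3\big(1-e^{-\tau b_i-2\pi{\rm i}\gamma_i}\big)} . \tag{4.6}
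$$

**Theorem 2.** *For any smooth toric saddle satisfying (A) and (B), with levels (4.3), and for any triangulation as above,*

$$
I=2\pi{\rm i}\sum_{\mathcal C}\,[\tau^0]\,\chi_{\mathcal C}(\tau)\qquad({\rm mod}\ 2\pi{\rm i}) \tag{4.7}
$$

*to all orders in derivatives. Here $[\tau^0]$ is the constant term of the Laurent expansion at $\tau=0$. If some $b_i$ vanishes, the sum is defined by continuity in $\xi$.*

*Proof.* Suppose first that $W$ is smooth. The constraints (4.2) say that the determinant class of the stable complex structure agrees equivariantly with $2g_Ic^I$ on $N$. We may thus apply (3.11) to the integrand of (4.4). Set $y=\rho\cdot x+\frac12\sum_ib_i$. A fixed point contributes

$$
\frac1{d_{\mathcal C}}\sum_\rho m_\rho\,\frac{\frac16y^3-\frac1{24}y\sum_ib_i^2}{b_1b_2b_3}=\frac1{d_{\mathcal C}}\sum_\rho m_\rho\,[\tau^0]\frac{e^{\tau y}}{\prod_i2\sinh(\tau b_i/2)}, \tag{4.8}
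$$

which is $[\tau^0]\chi_{\mathcal C}$.

Now take any triangulation and glue it to a smooth one with the opposite orientation. This gives a closed spin$^c$ orbifold with isolated fixed points. The equivariant orbifold index theorem [22] states that the sum of (4.6) over its fixed points is the character of the twisted Dirac index, summed over $\rho$ with multiplicities $m_\rho$. That character is a finite sum of exponentials $e^{\lambda\tau}$ with integer coefficients, so its constant term is an integer. The two triangulations therefore give the same value of (4.7). ∎

When all vertices satisfy (4.2), one has $\sum_ib_i=2g\cdot x$, so that $y=(\rho+g)\cdot x$. Separating the terms with $\gamma=0$ gives

$$
I=2\pi{\rm i}\sum_{\mathcal C}\frac{\frac16k_{IJK}x^Ix^Jx^K-\frac1{24}k_Ix^I\sum_ib_i^2}{d_{\mathcal C}\,b_1b_2b_3}+2\pi{\rm i}\,\Psi . \tag{4.9}
$$

The first term is the cone formula of [9]. The second collects the terms of (4.7) with $\gamma\neq0$.

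The quantity $\Psi$ is rational and independent of the chemical potentials. Indeed, the $\gamma=0$ sums for the given triangulation and for a smooth one differ by a characteristic number of a closed orbifold.

Constant terms of this kind were found at two derivatives in [5] and studied further in [23]. We have not compared their expressions with (4.7) term by term.

### 4.4 Examples

**Black holes, rings and lenses.** For the spherical black hole, $V^1=(1,0,0)$ and $q_1=0$. There is one cone, with $d=-1$, and

$$
I_{\rm BH}(\omega_1,\omega_2,\varphi)=\frac{k_{IJK}\varphi^I\varphi^J\varphi^K}{6\omega_1\omega_2}-\frac{k_I\varphi^I(\omega_1^2+\omega_2^2-4\pi^2)}{24\omega_1\omega_2}. \tag{4.10}
$$

The rings and lenses of [9] have a further vector before the horizon, with gauge data $q^I$. It is $(0,0,\sigma)$ for the ring and $(0,2,-\sigma)$ for the lens, with $\sigma=\pm1$. Both cones are smooth, so $\Psi=0$ and

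$$
\begin{aligned}
I_{\rm ring}&=I_{\rm BH}(\omega_1,\omega_2,\varphi)-I_{\rm BH}(\omega_1,\omega_2,\varphi+\sigma\omega_2q),\\
I_{\rm lens}&=I_{\rm BH}(\omega_1,\omega_2,\varphi)-I_{\rm BH}(\omega_1+2\sigma\omega_2,\omega_2,\varphi-\sigma\omega_2q).
\end{aligned} \tag{4.11}
$$

These are the expressions proposed in [9]. By Theorem 2 they hold to all orders, for either sign of $\sigma$, whenever the saddle exists.

**Orbifolds of the black hole.** Take $V^1=(n,r,p)$, with $n>0$ coprime to $r$ and to $p$. Then $d=-n$, and the local group is generated by $\gamma=(-r,1,-p)/n$ modulo integers. With $\zeta=e^{2\pi{\rm i}/n}$ we find

$$
\begin{aligned}
I&=\frac1nI_{\rm BH}(n\omega_1+2\pi{\rm i}r,\ n\omega_2+2\pi{\rm i}p,\ n\varphi-2\pi{\rm i}q)+2\pi{\rm i}\,\Psi,\\
\Psi&=-\frac1n\sum_\rho m_\rho\sum_{j=1}^{n-1}\frac{\zeta^{\,j\rho\cdot q}}{(1-\zeta^{-j})(1-\zeta^{jr})(1-\zeta^{jp})}.
\end{aligned} \tag{4.12}
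$$

For $n=2$ this gives $\Psi=-\frac1{16}\sum_\rho m_\rho(-1)^{\rho\cdot q}$.

We can check this value directly for $V^1=(2,-1,-1)$. Adding the vertex $(1,0,0)$, with vanishing gauge labels, resolves the cone. The exceptional divisor is $D\cong\mathbb{CP}^2$, with $D^3=4$ and $p_1\cdot D=7$. In the class $c_1/2+\rho\cdot c$, the divisor $D$ appears with coefficient $-l/4$, where $l=2\rho\cdot q+1$. Including the orientation sign, the resolution changes each term of the $\gamma=0$ sum by

$$
\frac{l^3-7l}{96}\equiv-\frac{(-1)^{\rho\cdot q}}{16}\pmod 1 ,
$$

in agreement with (4.12).

### 4.5 Saddles with ${\rm U}(1)^2$ symmetry

In the ungauged theory, $\xi$ lies in the complexified Lie algebra of the two-torus $T^2$ defined by $n+r+p=0$. Multi-centre saddles need only be invariant under this torus [3].

Consider a smooth saddle on which $T^2$ acts freely away from finitely many circles, with quotient $\mathbb R^3$. Each circle projects to a centre. Around the $a$-th centre, the $T^2\times{\rm U}(1)^{n_{\rm v}+1}$ bundle is a Dirac monopole of charge $(\Gamma_a,\kappa_a^I)$, with $\Gamma_a$ primitive. The action of this saddle is given by (4.7) for the fan

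$$
V^a=V^0+\sum_{b\leq a}\Gamma_b,\qquad q_a^I=\sum_{b\leq a}\kappa_b^I , \tag{4.13}
$$

with the centres taken in any order.

To prove this, choose a compactly supported diffeomorphism of $\mathbb R^3$ that is a translation near each centre and moves the centres onto an axis, in the chosen order. Torus bundles on the punctured space are classified by their monopole charges, so the diffeomorphism lifts to an equivariant bundle isomorphism. The lift can be made standard near each centre, because any map from a punctured ball to a torus is null-homotopic.

In the aligned configuration, rotation about the axis supplies a third circle action, whose fan is (4.13). By Theorem 1 the action depends only on the $T^2$-equivariant bundle, so the aligned configuration need not solve the field equations. In particular, the action is independent of the positions of the centres to all orders.

## 5 Conclusions

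We have shown that local higher-derivative couplings affect the action of a five-dimensional supersymmetric saddle only through $k_{IJK}$ and $k_I$. The cone formula of [9], supplemented by the phase $\Psi$, is exact in the derivative expansion.

**Checks and predictions.** Equation (4.10) agrees with the four-derivative computations of [7, 8], which were not used in the proof. Those works matched it to the Cardy-like limit of the superconformal index, and Theorem 1 shows that no further local term can spoil the match. The theorem also requires no off-shell formulation. For instance, the $F^4$ invariants of [24] cannot change any of these actions at fixed Chern-Simons levels.

**Open questions.** We have assumed that a smooth supersymmetric solution of the corrected equations exists. Our argument does not decide whether AdS$_5$ rings or lenses exist, or which saddles contribute to the path integral. It also does not cover non-local effects, such as the logarithmic corrections from loops of massless fields.

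**Extensions.** Section 2 uses the spacetime dimension only to count form degrees. Theories with higher-form gauge fields need additional ghosts, and we have not treated them. The eleven-dimensional case of the conjecture of [10] is therefore not addressed here.
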